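# Almost everywhere reducibility for transport equations on $\mathbb T^d$ with unbounded perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bambusi, Langella and Montalto proved reducibility of a quasi-periodically forced transport equation after two excisions of frequencies. The first straightens the vector field, and the second imposes Melnikov conditions. We prove that for Hamiltonian equations the second excision can be replaced by a null set. For time-periodic Hamiltonian equations, the unbounded perturbation may moreover have any size. Without the Hamiltonian structure, a topological obstruction makes the almost everywhere statement false. In that generality we show that the second excision is smaller than any power of the perturbation, and we obtain the optimal bound $O(\varepsilon)$ for the whole exceptional set.

## 1. Known and new results

### 1.1 Setting

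Let $n,d\ge1$, $b=n+d$ and $(\omega,\nu)\in\Omega=[1,2]^b$. The source paper [BLM] studies
$$\partial_tu=(\nu+\varepsilon V(\omega t,x))\cdot\nabla u+\varepsilon\mathcal W(\omega t)u,\qquad x\in\mathbb T^d.\tag{1}$$
Here $V\in C^\infty(\mathbb T^b;\mathbb R^d)$, $\mathcal W\in C^\infty(\mathbb T^n;OPS^{1-\mathfrak e})$ and $\mathcal W+\mathcal W^*\in C^\infty(\mathbb T^n;OPS^0)$. We keep these hypotheses and assume, without loss, $0<\mathfrak e\le1$.

With $B=\mathcal W-\frac12\operatorname{div}V$, equation (1) is the case $\mu=\varepsilon$ of
$$\partial_tu=H(\omega t)u,\qquad H=(\nu+\varepsilon V)\cdot\nabla+\tfrac\varepsilon2\operatorname{div}V+\mu B.\tag{2}$$
The equation is **Hamiltonian** if $B^*=-B$, that is, if it conserves the $L^2$ norm. As in [BLM], **(Sym)** means that $V$ is even and $\mathcal W$ is real and reversible.

Call a family $\mathcal U(\varphi)$, $\varphi\in\mathbb T^n$, *admissible* if $\mathcal U^{\pm1}$ preserve $C^\infty(\mathbb T^b)$ and $\mathcal U(\varphi)^{\pm1}$ are bounded on every $H^\sigma(\mathbb T^d)$, uniformly in $\varphi$. Put $\mathcal L=\omega\cdot\partial_\varphi-H$. The equation is **reducible** if, for some admissible $\mathcal U$,
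$$\mathcal U^{-1}\mathcal L\,\mathcal U=\omega\cdot\partial_\varphi-\operatorname{diag}_{j\in\mathbb Z^d}(\lambda_j).$$
Then $u=\mathcal U(\omega t)v$ turns (2) into $\dot v_j=\lambda_jv_j$.

Besides standard pseudodifferential calculus, we use one published theorem. Fix $\tau=b+2$.

**Straightening theorem** ([FGMP]; see [BLM, Proposition 3.2 and Remark 3.3]). *There is $c_0=c_0(V)>0$ such that the following holds for $0<\gamma<1$ and $0<\varepsilon\le c_0\gamma$. There is a map $\zeta:\Omega\to\mathbb R^d$ with $\sup|\zeta-\nu|+\gamma\operatorname{lip}(\zeta-\nu)\le C\varepsilon$. The set*
$$\Omega_\gamma=\{(\omega,\nu)\in\Omega:\ |\omega\cdot l+\zeta\cdot j|\ge\gamma\langle(l,j)\rangle^{-\tau}\ \ \forall (l,j)\ne0\}$$
*satisfies $|\Omega\setminus\Omega_\gamma|\le C\gamma$. For $(\omega,\nu)\in\Omega_\gamma$ there is $\alpha\in C^\infty(\mathbb T^b;\mathbb R^d)$ with*
$$(I+D_x\alpha)(\nu+\varepsilon V)-\omega\cdot\partial_\varphi\alpha=\zeta,\qquad \sup\|\alpha\|_{C^s}+\gamma\operatorname{lip}_{C^s}\alpha\le C_s\varepsilon/\gamma\quad\forall s.$$
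*If $V$ is even, then $\alpha$ is odd.*

This form follows from the cited one by replacing $\varphi$ with $-\varphi$ and $\gamma$ with $\gamma/2$. We decrease $c_0$ so that $|D_x\alpha|\le\frac12$ and $\operatorname{lip}(\zeta-\nu)\le\frac12$. For $V=0$ we take $\zeta=\nu$ and $\alpha=0$.

### 1.2 Previous results

Theorem 2.4 of [BLM] fixes $\sigma$ and gives a conjugacy bounded on $H^\sigma$. Its proof needs $\varepsilon\le\delta\gamma^{C_0}$, where $\delta$ and the large exponent $C_0$ depend on $\sigma$. It removes from $\Omega_\gamma$ a further set of measure $O(\gamma)$. The total exceptional measure is $O(\varepsilon^{\mathfrak a})$ with $\mathfrak a<1/C_0$.

Later work obtained tame estimates for related transport operators in fluid mechanics (Baldi–Montalto; Franzoi–Montalto; Bianchini–Franzoi–Montalto–Terracina). Unbounded perturbations were also treated on spheres and Zoll manifolds (Feola–Grébert; Feola–Grébert–Nguyen), and at maximal order for the one-dimensional Klein–Gordon equation (Berti–Feola–Procesi–Terracina). These results are perturbative, and their Melnikov exceptional sets are shown to be small, not null.

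Almost everywhere reducibility is known for families of finite-dimensional systems (Eliasson, 1992; Krikorian, 1999; He–You, 2008). It is also known for quadratic quantum Hamiltonians that reduce exactly to such systems (Liang–Zhao–Zhou, 2021). I know of no such result for (1) with general $\mathcal W$, in any dimension. This account of the literature is from memory.

### 1.3 New results

**Theorem 1.** *There is $c_*\in(0,c_0]$, depending only on $n,d,\mathfrak e,V,B$, such that the following holds for $0<\gamma<1$.*

**(a) Full measure.** *If (1) is Hamiltonian and $\varepsilon\le c_*\gamma$, then it is reducible for almost every $(\omega,\nu)\in\Omega_\gamma$.*

**(b) No smallness.** *If $n=1$, (2) is Hamiltonian and $\varepsilon\le c_0\gamma$, then for every $\mu>0$ it is reducible for almost every $(\omega,\nu)\in\Omega_\gamma$. In particular, for every time-periodic skew-symmetric $B$ of order less than one, the equation $\partial_tu=\nu\cdot\nabla u+B(\omega t)u$ is reducible for almost every $(\omega,\nu)\in\Omega$.*

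**(c) General case.** *Assume only the hypotheses of [BLM], and let $\varepsilon\le c_*\gamma$. For every $r\ge1$, equation (1) is reducible on a compact set $\Omega'\subset\Omega_\gamma$ with*
$$|\Omega_\gamma\setminus\Omega'|\le C_r\,\gamma\,(\varepsilon/\gamma)^r.$$
*In particular, $\gamma=\varepsilon/c_*$ gives $|\Omega\setminus\Omega'|\le C\varepsilon$.*

*In all cases $\lambda_j=i\zeta\cdot j+z(j)+O(\langle j\rangle^{-\infty})$ with $z\in S^{1-\mathfrak e}$. In (a) and (b), $\mathcal U(\varphi)$ is unitary on $L^2$. In (a), in (b), and in (c) under (Sym), all $\lambda_j$ are imaginary, so $\sup_t\|u(t)\|_{H^\sigma}\le C_\sigma\|u(0)\|_{H^\sigma}$ for every $\sigma$.*

Part (c) contains the theorem of [BLM], with one threshold, one frequency set and one conjugacy for all $\sigma$. The main novelties are (a), (b) and the second part of the following theorem.

**Theorem 2 (sharpness).**

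**(i)** *There is a Hamiltonian equation (1) that, for every $0<\varepsilon<1$, is not reducible on a subset of $\Omega$ of measure at least $\varepsilon$.*

**(ii)** *Let $n\ge2$ and $V=0$, and fix $\gamma$ with $|\Omega_\gamma|>0$. There are $\mathcal W\in C^\infty(\mathbb T^n;OPS^{-\infty})$ satisfying (Sym) and a sequence $\varepsilon_m\to0$ such that, for each $\varepsilon=\varepsilon_m$, equation (1) is not reducible on a subset of $\Omega_\gamma$ of positive measure.*

Thus the bound $O(\varepsilon)$ is optimal. The Hamiltonian hypothesis in (a) cannot be dropped, nor replaced by (Sym).

**Method and credit.** Section 2 carries the regularization of [BLM] and Bambusi–Grébert–Maspero–Robert to infinite order.

Section 3 proves almost reducibility with no Melnikov condition. It uses the removal of resonances of Moser–Pöschel and Eliasson, the exact elimination of nonresonant terms of Hou–You, and analytic approximation as in Cai–Chavaudret–You–Zhou. The point is that unitarity makes all losses polynomial in the number of modes.

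Section 4 upgrades this to reducibility. It borrows from localization theory the elimination of double resonances (von Dreifus–Klein; Bourgain–Goldstein) and eigenfunction correlation bounds (Germinet–Klein). Section 5 is a classical KAM iteration.

## 2. Reduction to a smoothing perturbation

Use the parameters
$$\theta=(\omega,-\zeta)/\gamma,\qquad \eta=\mu/\gamma .$$
The map $(\omega,\nu)\mapsto\gamma\theta$ and its inverse are $2$-Lipschitz. The set $\Theta$ of values of $\theta$ on $\Omega_\gamma$ is compact, has diameter at most $C/\gamma$, and satisfies
$$|\theta\cdot p|\ge\langle p\rangle^{-\tau}\qquad(\theta\in\Theta,\ p\in\mathbb Z^b\setminus0).\tag{3}$$
For functions of $\theta$, write $|f|^{\rm L}=\sup|f|+\operatorname{lip}f$.

Identify $L^2(\mathbb T^b)$ with $\ell^2(\mathbb Z^b)$, with basis $e_p$, $p=(l,j)$. The Fourier basis of $L^2(\mathbb T^d)$ is denoted $e_j$. A family with entries $F_{jj'}(\varphi)=\sum_lF_{jj'}(l)e^{il\cdot\varphi}$ acts on $\ell^2(\mathbb Z^b)$ by the matrix $F_{jj'}(l-l')$. Put
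$$w=1+|l|+|j|+|j'|,\qquad |F|_s=\sum_{l,j,j'}w^s|F_{jj'}(l)|^{\rm L}.$$
For fixed $\theta$, let $\mathcal R$ be the algebra of families whose entries are $O(w^{-\infty})$. These are the smooth families of smoothing operators.

**Lemma 3.** *Let $\Theta'\subset\Theta$ be compact, let $p\in\mathbb Z^b\setminus0$, and let $g:\Theta'\to\mathbb C$ satisfy $\operatorname{lip}g\le|p|/2$. Then*
$$|\{\theta\in\Theta':|\theta\cdot p+g(\theta)|<\delta\}|\le C\gamma^{1-b}\delta .$$

*Proof.* The set meets each line parallel to $p$ in a set of diameter at most $4\delta$. Apply Fubini's theorem. ∎

**Proposition 4.** *Let $\varepsilon\le c_0\gamma$ and $\eta\le\bar\eta$. For $\theta\in\Theta$ there is an admissible $\Phi$ with $\Phi^{-1}\mathcal L\Phi=i\gamma K$, where*
$$K=\operatorname{diag}(v_p)+R,\qquad v_p=\theta\cdot p+z_j\quad(p=(l,j)).$$
*The $z_j$ are the values of a symbol of order $1-\mathfrak e$, and*
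$$|z_j|^{\rm L}\le C\eta\langle j\rangle^{1-\mathfrak e},\qquad |z_j-z_{j'}|^{\rm L}\le C\eta|j-j'|\langle j\rangle^{-\mathfrak e},\qquad |R|_s\le C_s\eta\quad\forall s.\tag{4}$$
*The constants may depend on $\bar\eta$, but not on $\varepsilon,\mu,\gamma$. In the Hamiltonian case $\Phi$ is unitary, $z_j\in\mathbb R$ and $R=R^*$. Under (Sym), $z_j$ and $R_{jj'}(l)$ are real.*

*Proof.* Let $\Psi^m$ be the class of families $\operatorname{Op}(f)$ with
$$|\partial_{\varphi,x}^a\partial_\xi^{a'}f|^{\rm L}\le C_{aa'}\langle\xi\rangle^{m-|a'|},$$
uniformly in $\varepsilon,\mu,\gamma$. The usual rules for products, adjoints and commutators hold in these classes. So does asymptotic summation, since the cutoffs in Borel's construction depend only on the constants.

Let $\mathfrak g^k$ consist of those $F\in\Psi^{1-k\mathfrak e}$ with $F+F^*\in\Psi^0$. In the Hamiltonian case, require $F+F^*=0$ instead. The identity
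$$[F,F']+[F,F']^*=[F+F^*,F']-[F^*,F'+F'^*]$$
shows that $[\mathfrak g^k,\mathfrak g^{k'}]\subset\mathfrak g^{k+k'}$ for $k,k'\ge1$.

*The first-order part.* The operator
$$\mathcal Au=\det(I+D_x\alpha)^{1/2}\,u(x+\alpha)$$
is unitary and admissible. The differential operator $\mathcal A^{-1}(\mathcal L+\mu B)\mathcal A$ is real and skew-symmetric, with first-order part $\omega\cdot\partial_\varphi-\zeta\cdot\nabla$. Its zeroth-order coefficient therefore vanishes. Hence
$$\gamma^{-1}\mathcal A^{-1}\mathcal L\mathcal A=\mathcal D-\eta B_1,\qquad \mathcal D=\theta\cdot\partial_{(\varphi,x)},\quad B_1=\mathcal A^{-1}B\mathcal A .$$
Invariance of the calculus under diffeomorphisms gives $B_1\in\mathfrak g^1$. To check the parameter dependence, note that a variation $\dot\alpha$ of $\alpha$ produces a commutator with $\mathcal A^{-1}\dot{\mathcal A}$. This is a first-order differential operator with coefficients controlled by $\dot\alpha$, so the order does not increase. Apply this to $\varphi$-derivatives and to the segment joining $\alpha(\theta)$ to $\alpha(\theta')$.

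*The lower-order part.* Let $\langle F\rangle$ be obtained by averaging the symbol of $F$ over $(\varphi,x)$. Let $\Gamma F$ be obtained by deleting this average and dividing the $p$-th Fourier coefficient of the symbol by $i\theta\cdot p$. By (3), $|1/(\theta\cdot p)|^{\rm L}\le2\langle p\rangle^{2\tau+1}$. Both operations therefore preserve $\Psi^m$. They commute with adjoints, so they preserve $\mathfrak g^k$. Also $[\mathcal D,\Gamma F]=F-\langle F\rangle$.

For $Y\in\mathfrak g^1$ with $\langle Y\rangle=0$, put $G=\eta\Gamma Y$. By the energy estimate, $e^{tG}$ is uniformly bounded on each $H^\sigma$ for $|t|\le1$. By Duhamel's formula, each $\varphi$-derivative or Lipschitz difference of $e^{tG}$ loses at most one space derivative (see [BLM, Lemma A.1]). We have
$$e^{-G}(\mathcal D-\eta B_1)e^G=\mathcal D+\eta\mathcal N(Y),\qquad \mathcal N(Y)=\int_0^1e^{-tG}Ye^{tG}dt-e^{-G}B_1e^G .$$
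Taylor's formula gives
$$\mathcal N(Y)\sim\sum_{r\ge0}(-\operatorname{ad}_G)^r\Big(\frac{Y}{(r+1)!}-\frac{B_1}{r!}\Big),$$
with $r$-th term in $\mathfrak g^{r+1}$. The Taylor remainders are integrals of conjugates by $e^{tG}$ of operators of arbitrarily negative order. So $\mathcal N(Y)$ differs from an asymptotic sum of the series by an element of $\Psi^{-\infty}$. Thus $\mathcal N(Y)\in\mathfrak g^1$, and for $Y'\in\mathfrak g^k$ with zero average,
$$\mathcal N(Y+Y')-\mathcal N(Y)-Y'\in\mathfrak g^{k+1}.\tag{5}$$

Define recursively
$$Y_k=-(\mathrm{Id}-\langle\cdot\rangle)\,\mathcal N(Y_1+\dots+Y_{k-1}).$$
By (5) and induction, $Y_k\in\mathfrak g^k$. Take $Y\sim\sum Y_k$ and subtract its average. In the Hamiltonian case, also take its skew-symmetric part. These corrections lie in $\Psi^{-\infty}$. By (5),
$$\mathcal N(Y)-\langle\mathcal N(Y)\rangle\in\Psi^{-\infty}.$$

Set $\Phi=\mathcal Ae^G$, $\operatorname{diag}(z_j)=-i\eta\langle\mathcal N(Y)\rangle$ and $R=-i\eta(\mathcal N(Y)-\langle\mathcal N(Y)\rangle)$. The first and third bounds in (4) follow. The second follows from the mean value theorem if $|j-j'|\le|j|/2$, and from the first bound otherwise.

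Under (Sym), the matrix of $B$ on $\ell^2(\mathbb Z^b)$ is imaginary, and that of $\mathcal A$ is real because $\alpha$ is odd. The map $\Gamma$ sends imaginary matrices to real ones. So all $Y_k$ are imaginary, and we can choose $Y$ imaginary. Then $z_j$ and $R$ are real. ∎

It remains to find $U$ with $U^{\pm1}\in I+\mathcal R$ and
$$U^{-1}KU=\operatorname{diag}(v_p+\rho_j),\qquad \rho_j=O(\langle j\rangle^{-\infty}).\tag{6}$$
Indeed, $\mathcal U=\Phi U$ then reduces the equation, with $\lambda_j=i\zeta\cdot j-i\gamma(z_j+\rho_j)$.

## 3. Almost localization at every frequency

In Sections 3 and 4 the equation is Hamiltonian. Then $K$ is self-adjoint, being a bounded symmetric perturbation of a real diagonal operator.

**Definition.** $K$ is *almost localized* if for every large integer $N$ there are an orthonormal basis $(\phi_p)_{p\in\mathbb Z^b}$ of $\ell^2(\mathbb Z^b)$ and real numbers $E_p$ such that, for every $s$,
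$$|\phi_p(y)|\le C_s|y-p|^{-s}\ \text{ for }|y-p|>N,\qquad \|(K-E_p)\phi_p\|\le C_sN^{-s}.\tag{7}$$
The constants must be independent of $N,p,y$.

**Proposition 5.** *There is $\eta_*\in(0,1]$, independent of $\varepsilon,\mu,\gamma$, such that $K$ is almost localized for every $\theta\in\Theta$ when $\eta\le\eta_*$. If $n=1$, this holds for every $\eta$.*

Write $K=P+\Lambda+R(\varphi)$, where $P=-i\varpi\cdot\partial_\varphi$, $\varpi=\omega/\gamma$ and $\Lambda=\operatorname{diag}(v_{(0,j)})$. Let $\mathfrak h_L=\operatorname{span}\{e_j:|j|\le L\}$. Let $R^L$ retain the entries of $R$ with $w\le L$. For matrix functions on $\mathfrak h_L$, put
$$\|F\|_h=\sum_{l,j,j'}e^{h|l|}|F_{jj'}(l)|.$$
This norm is submultiplicative, is invariant under adjoints, and dominates the operator norm. Set $q=d+4$ and $A=q(\tau+1)+1$.

**Lemma 6.** *Let $L\ge L_*(n,d)$. Let $\Lambda$ be any real diagonal matrix on $\mathfrak h_L$, and let $F(\varphi)$ be Hermitian with $\|F\|_{1/L}\le L^{-A}$. There are a unitary $W(\varphi)$ and a real diagonal $\Lambda'$ such that*
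$$W^*(P+\Lambda+F)W=P+\Lambda'+F',\qquad \|W\|_{L^{-q}}\le L^{4q},\qquad\|F'\|_{L^{-q}}\le e^{-L/4}.$$

*Proof.* Let $M=\dim\mathfrak h_L\le L^{d+1}$ and $\delta=L^{-q(\tau+1)}$. Call $(l,j,j')$ *resonant* if $|\varpi\cdot l+\Lambda_j-\Lambda_{j'}|<\delta$. Let $\Pi$ retain the nonresonant entries of a matrix.

*Nonresonant terms.* In this step all norms are $\|\cdot\|_{1/L}$. For Hermitian $Y=\Pi Y$ with $\|Y\|\le2\|F\|$, define $X=\Pi X$ by
$$X_{jj'}(l)=\frac{Y_{jj'}(l)}{\varpi\cdot l+\Lambda_j-\Lambda_{j'}} .$$
Then $X^*=-X$, $[P+\Lambda,X]=Y$ and $\|X\|\le\|Y\|/\delta\le2/L$. Therefore
$$e^{-X}(P+\Lambda+F)e^X=P+\Lambda+Y+F+Q(Y),$$
where
$$Q(Y)=\sum_{r\ge1}(-\operatorname{ad}_X)^r\Big(\frac Y{(r+1)!}+\frac F{r!}\Big).$$
On this ball, $Q(Y)$ is Hermitian, $\|Q(Y)\|\le C\|F\|/L$, and $Q$ has Lipschitz constant at most $C\|F\|/\delta\le C/L$. So $Y\mapsto-\Pi(F+Q(Y))$ is a contraction of the ball. At its fixed point, $F_1=Y+F+Q(Y)$ has only resonant entries, and $\|F_1\|\le2\|F\|$.

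Split $F_1=F_2+F_3$, where $F_2$ contains the modes $|l|\le L^2$. Then $\|F_3\|_{1/(2L)}\le e^{-L/2}$.

*Resonant terms.* Join $j$ and $j'$ if $(l,j,j')$ is resonant for some $|l|\le L^2$. In each connected component choose a root $o$ and a spanning tree. Summing the labels $l$ along the tree gives $m_j\in\mathbb Z^n$ with
$$|m_j|\le ML^2,\qquad|\Lambda_j+\varpi\cdot m_j-\Lambda_o|\le M\delta .$$
For any resonant $(l,j,j')$ with $|l|\le L^2$, the vector $l'=l-m_j+m_{j'}$ then satisfies
$$\langle l'\rangle\le L^q,\qquad|\varpi\cdot l'|\le(2M+1)\delta<L^{-q\tau}.$$
By (3), $l'=0$. Hence, with $S=\operatorname{diag}(e^{im_j\cdot\varphi})$, the matrix $S^*F_2S$ is constant.

Choose a constant unitary $O$ that diagonalizes the Hermitian matrix $\Lambda+\operatorname{diag}(\varpi\cdot m_j)+S^*F_2S$. Put $W=e^XSO$ and $F'=O^*S^*F_3SO$. In the norm with $h=L^{-q}$ we have $\|e^X\|\le M+1$, $\|S\|\le eM$ and $\|O\|\le M^2$. Both estimates follow for large $L$. ∎

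*Proof of Proposition 5.* **Small $\eta$.** Take $\bar\eta=1$ and $L_k=L_0^{q^k}$. We construct unitary matrices $U_k(\varphi)$ on $\mathfrak h_{L_k}$, extended by the identity, such that
$$U_k^*(P+\Lambda+R^{L_k})U_k=P+\Lambda^{(k)}+F_k.$$
Here $\Lambda^{(k)}$ is real diagonal, $F_k$ is supported on $\mathfrak h_{L_k}$, and on that space
$$\|U_k\|_{1/L_{k+1}}\le L_k^{6q},\qquad\|F_k\|_{1/L_{k+1}}\le e^{-L_k/4}.$$

For $k=0$, apply Lemma 6 to $R^{L_0}$, which is possible for small $\eta$. For $k\ge1$, the extension of $U_{k-1}$ to $\mathfrak h_{L_k}$ satisfies $\|U_{k-1}\|_{1/L_k}\le L_k^6+L_k^{d+1}\le L_k^{2q}$. Consider
$$F=F_{k-1}+U_{k-1}^*(R^{L_k}-R^{L_{k-1}})U_{k-1}.$$
By (4), with $s=q(A+4q)$,
$$\|F\|_{1/L_k}\le e^{-L_{k-1}/4}+eC_s\eta L_k^{4q-s/q}\le L_k^{-A}.$$
The last inequality holds for all $k$ if we first fix $L_0$ large and then $\eta_*$ small. Lemma 6 gives $W$, and $U_k=U_{k-1}W$ completes the induction.

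Given a large $N$, choose $k$ with $L_{k+1}\le\sqrt N<L_{k+2}$. Put $\phi_p=U_ke_p$ and $E_p=\varpi\cdot l+\Lambda^{(k)}_j$. Since $L_k\ge N^{1/(2q^2)}$,
$$\|(K-E_p)\phi_p\|\le e^{-L_k/4}+\|R-R^{L_k}\|=O(N^{-\infty}).$$
The matrix $U_k$ moves the index $j$ by at most $2\sqrt N$. So for $|y-p|>N$,
$$|\phi_p(y)|\le N^3e^{-|y-p|/(2\sqrt N)}\le|y-p|^3e^{-|y-p|^{1/2}/2}.$$
This proves (7).

**The case $n=1$.** Let $L=\sqrt N$. Floquet's theorem on $\mathfrak h_L$ gives a periodic unitary $U(\varphi)$ and a real diagonal $\Lambda'$, with entries in $[0,\varpi)$, such that
$$-i\varpi U'+(\Lambda+R^L)U=U\Lambda'.$$
The coefficients of this linear ODE are entire, with operator norm $O(L)$ on the strip $|\operatorname{Im}\varphi|\le1/L$. Gronwall's inequality in the imaginary direction gives $\|U(\varphi)\|\le C$ on that strip. Hence $|U_{jj'}(l)|\le Ce^{-|l|/L}$. Extend $U$ by the identity. Its columns are exact eigenvectors of $P+\Lambda+R^L$, and (7) follows as before. ∎

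## 4. Almost localization implies reducibility almost everywhere

This section needs no smallness of $\eta$. Constants may depend on $\varepsilon,\mu,\gamma$ and, after Step 1, on $\theta$.

**Proposition 7.** *For almost every $\theta\in\Theta$, if $K(\theta)$ is almost localized, then (6) holds with $U$ unitary and $\rho_j$ real.*

*Proof.* Let $\tau_1=4b+2$. Let $K_{p,N}$ be the compression of $K$ to the ball $\{y\in\mathbb Z^b:|y-p|\le N\}$.

**Step 1: the null set.** We claim that almost every $\theta$ has the following two properties.

* **(S1)** For all large $N$, if $|p|,|p'|\le40N$ and $|p-p'|\ge10N$, then the spectra of $K_{p,N}$ and $K_{p',N}$ are at distance at least $N^{-\tau_1}$.
* **(S2)** For all large $|j|$, if $y=(0,j)$ and $0<|y'-y|\le|j|/2$, then $|v_y-v_{y'}|\ge|j|^{-\tau_1}$.

Let $|p|\le40N$ with $N$ large. By (4), the Hermitian matrix $K_{p,N}-\theta\cdot p$ is Lipschitz in $\theta$, in operator norm, with constant at most $N+CN^{1-\mathfrak e}+C\le2N$. By Weyl's inequality, so are its ordered eigenvalues.

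The difference of an ordered eigenvalue of $K_{p,N}$ and one of $K_{p',N}$ thus has the form
$$\theta\cdot(p-p')+g(\theta),\qquad\operatorname{lip}g\le4N\le|p-p'|/2.$$
There are $O(N^{4b})$ such differences. By Lemma 3, (S1) fails at scale $N$ on a set of measure $O(N^{-2})$.

For (S2), (4) gives $\operatorname{lip}(z_j-z_{j'})\le|j-j'|/2$ when $|j|$ is large. By Lemma 3, (S2) fails at $j$ on a set of measure $O(|j|^{b-\tau_1})$.

Both bounds are summable, so the Borel–Cantelli lemma proves the claim. Fix $\theta$ satisfying (S1) and (S2) for which $K$ is almost localized.

**Step 2: a correlation bound.** Call $\psi$ a *tempered solution* if $|\psi(y)|\le\langle y\rangle^b$ for all $y$ and $K\psi=E\psi$ entrywise for some real $E$. We claim that, uniformly over all tempered solutions,
$$|\psi(y)\psi(y')|\le C_s\langle y-y'\rangle^{-s}\qquad\text{whenever }|y-y'|\ge|y|/2.\tag{8}$$

Since $|y|,|y'|\le3|y-y'|$, we may assume that $|y-y'|$ is large. Put $N=\lfloor|y-y'|/12\rfloor$, so that $|y|,|y'|\le39N$. Take $\phi_p,E_p$ from (7).

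Let $|p|\le40N$. By (7) and boundedness of $R$, the restriction of $\phi_p$ to the ball of radius $N$ about $p$ is an approximate eigenvector of $K_{p,N}$, with norm close to one. Therefore
$$\operatorname{dist}(E_p,\operatorname{spec}K_{p,N})=O(N^{-\infty}).\tag{9}$$
In particular $E_p=O(N)$.

Put $r_p=(K-E_p)\phi_p$. The decay of $\phi_p$ and of the entries of $R$ gives $|r_p(p')|\le C_s|p'-p|^{-s}$ for $|p'-p|\ge2N$. Together with the second bound in (7), this yields
$$\sum_{p'}\langle p'\rangle^b|r_p(p')|=O(N^{-\infty}).$$
For every $p$, define $c_p=\sum_{p'}\psi(p')\overline{\phi_p(p')}$. Symmetry of $K$ gives
$$(E-E_p)c_p=\sum_{p'}\psi(p')\overline{r_p(p')}=O(N^{-\infty})\qquad(|p|\le40N).\tag{10}$$

For all $p$ we have $|c_p|\le CN^b(N+|p|)^b$. Completeness of the basis gives
$$\psi(y)=\sum_pc_p\phi_p(y)=\sum_{|p-y|\le N}c_p\phi_p(y)+O(N^{-\infty}),\tag{11}$$
and likewise at $y'$. All sums used here converge absolutely by (7).

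The balls of radius $N$ about $y$ and $y'$ are at distance at least $10N$. By (S1) and (9), on at least one of them every $p$ satisfies $|E-E_p|\ge N^{-\tau_1}/4$. By (10) and (11), one of $\psi(y),\psi(y')$ is $O(N^{-\infty})$. The other is $O(N^b)$. This proves (8).

**Step 3: pure point spectrum.** Fixing $y$ with $\psi(y)\ne0$ in (8) shows that every nonzero tempered solution decays rapidly. In particular, every $\ell^2$ eigenvector is a smooth function on $\mathbb T^b$.

We recall the Schnol–Berezanskii argument. Let $m_{yy'}$ be the matrix entries of the spectral measure of $K$, and let $m=\sum_y\langle y\rangle^{-2b}m_{yy}$. For $m$-almost every $E$, the densities $g_{yy'}=dm_{yy'}/dm$ satisfy
$$|g_{yy'}|\le\langle y\rangle^b\langle y'\rangle^b,\qquad\sum_y\langle y\rangle^{-2b}g_{yy}=1,\qquad Kg_{\cdot\, y'}=Eg_{\cdot\, y'}.$$
So $m$-almost every $E$ admits a nonzero tempered solution, and is therefore an eigenvalue. There are only countably many eigenvalues, so $K$ has an orthonormal basis $(\chi_a)$ of eigenvectors.

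**Step 4: high modes.** Put $t_a=\|\langle\cdot\rangle^{-b}\chi_a\|$. Then
$$\sum_at_a^2=\sum_p\langle p\rangle^{-2b}=:C_b^2,\qquad\sum_a|\chi_a(y)|^2=1.$$
So for each $y$, some tempered solution $\psi=\chi_a/t_a$ satisfies $|\psi(y)|\ge1/C_b$.

Take $y=(0,j)$ with $|j|$ large. For $|y'-y|\ge|j|/2$, (8) gives $|\psi(y')|\le C_s(|j|+|y'|)^{-s}$.

For $|y'-y|\le|j|/2$, the spatial index of $y'$ has size at least $|j|/2$. Since $R$ is smoothing,
$$(E-v_{y'})\psi(y')=(R\psi)(y')=O(|j|^{-\infty}).$$
Taking $y'=y$ gives $E=v_y+O(|j|^{-\infty})$. Then (S2) gives $\psi(y')=O(|j|^{-\infty})$ for the other $y'$ in this ball.

Dividing by $\psi(y)$, we obtain, for some $J$ and all $|j|>J$, eigenvectors $\psi_j$ with eigenvalues $v_{(0,j)}+\rho_j$ such that
$$|(\psi_j-e_{(0,j)})(y')|\le C_s(|j|+|y'|)^{-s},\qquad\rho_j=O(|j|^{-\infty}).\tag{12}$$

**Step 5: low modes.** View $\psi_j$ as a function of $\varphi$ with values in $L^2(\mathbb T^d)$. Define $U_0(\varphi)e_j=\psi_j(\varphi)$ for $|j|>J$, and $U_0(\varphi)e_j=e_j$ otherwise. By (12), after increasing $J$ we have $\|U_0(\varphi)-I\|\le\frac12$. Hence
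$$\mathcal F(\varphi)=\{\psi_j(\varphi):|j|>J\}^\perp=(U_0(\varphi)^*)^{-1}\mathfrak h_J$$
is a continuous bundle of rank $\dim\mathfrak h_J$.

Its $L^2$ sections form the orthogonal complement of the eigenvectors $e^{il\cdot\varphi}\psi_j$, $l\in\mathbb Z^n$, $|j|>J$. This nonzero subspace reduces $K$. By Step 3 it contains a smooth eigenvector $\chi$.

The eigenvalue equation and symmetry give $\varpi\cdot\partial_\varphi\|\chi(\varphi)\|^2=0$. By (3), $\|\chi(\varphi)\|$ is constant, and we normalize it to one. Now replace $\mathcal F$ by $\mathcal F\cap\chi^\perp$ and repeat. After $\dim\mathfrak h_J$ steps we have an orthonormal frame of $\mathcal F$ consisting of smooth eigenvectors. Label it $(\psi_j)_{|j|\le J}$.

Set $U(\varphi)e_j=\psi_j(\varphi)$ for all $j$. Then $U(\varphi)$ is invertible for every $\varphi$, and $U\in I+\mathcal R$ by (12). Moreover $KU=UK_\infty$, where $K_\infty=\operatorname{diag}(v_p+\rho_j)$ is real.

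Taking adjoints shows that $U^*U$ commutes with $K_\infty$. So $U(U^*U)^{-1/2}$ is unitary and also intertwines $K$ and $K_\infty$. Finally, write $U^*U=I+T$ with $T\in\mathcal R$. Then
$$(I+T)^{-1/2}=I-T/2+Tf(T)T,$$
with $f$ holomorphic near $(-1,\infty)$. The family $f(T(\varphi))$ is smooth with values in the bounded operators on $L^2$, so the right side lies in $I+\mathcal R$. ∎

Propositions 4, 5 and 7 prove **Theorem 1(a) and (b)**. For the last sentence of (b), take $V=0$ and the union over $\gamma=1/k$, $k\ge2$.

## 5. Proof of Theorem 1(c)

Now $\eta=\varepsilon/\gamma\le1$, and $K$ need not be self-adjoint. The norms $|\cdot|_s$ are submultiplicative. In a product, the weight $w$ is at most the sum of the weights of the factors. Hence
$$|F_1\cdots F_m|_s\le m^s\sum_i|F_i|_s\prod_{i'\ne i}|F_{i'}|_0.\tag{13}$$
In particular, $|(I+X)^{-1}-I|_s\le C_s|X|_s$ when $|X|_0\le\frac12$.

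Fix $r\ge1$ and put
$$a=n+2d+r(\tau+1),\qquad c=2a+1,\qquad N_k=24^{(3/2)^k}.$$
Starting from $K_0=K$ and $\Theta_0=\Theta$, we construct $K_k=\operatorname{diag}(v_p+\rho_j^k)+R_k$ on decreasing compact sets $\Theta_k$, with
$$|R_k|_0\le C_*\eta N_k^{-3c},\qquad|R_k|_s\le C_sD_s^k\eta,\qquad|\rho^k_j|^{\rm L}\le\sum_{i<k}|R_i|_0.\tag{14}$$
The constant $C_*$ is chosen below. We then take $\eta\le\eta_r$ small, so that in particular $C_*\eta\le1$.

**The iterative step.** For $p=(l,j-j')\ne0$, the small divisor is
$$\Delta=\theta\cdot p+g,\qquad g=z_j-z_{j'}+\rho_j^k-\rho_{j'}^k,\qquad|g|^{\rm L}\le C'\eta|p|\le|p|/2.\tag{15}$$
Let $\Theta_{k+1}\subset\Theta_k$ be the set where $|\Delta|\ge N_k^{-a}$ for all such indices with $w\le N_k$. On these indices put $(X_k)_{jj'}(l)=-(R_k)_{jj'}(l)/\Delta$, and set the other entries to zero. Since $|1/\Delta|^{\rm L}\le3N_k^c$,
$$|X_k|_s\le3N_k^c|R_k|_s,\qquad|X_k|_0\le3N_k^c|R_k|_0\le\tfrac12 .$$

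Let $\bar R_k$ be the part of $R_k$ with $p=0$, and $T_k$ the part with $p\neq0$ and $w>N_k$. Put $K_{k+1}=(I+X_k)^{-1}K_k(I+X_k)$. This adds $\bar R_k$ to the diagonal and leaves the remainder
$$R_{k+1}=(I+X_k)^{-1}(T_k+R_kX_k-X_k\bar R_k).$$
By (13),
$$|R_{k+1}|_s\le D_s|R_k|_s,\qquad|R_{k+1}|_0\le2N_k^{-5c}|R_k|_{5c}+12N_k^c|R_k|_0^2,$$
where $D_s$ depends only on $s$.

Choose $C_*$ so that (14) holds at $k=0$ and $C_*\ge4C_{5c}\sup_kD_{5c}^kN_k^{-c/2}$. Since $N_k^{c/2}\ge24$, each term in the bound for $|R_{k+1}|_0$ is at most $\frac12C_*\eta N_k^{-9c/2}$. This proves (14) at step $k+1$.

**Convergence.** By the Cauchy–Schwarz inequality,
$$|R_k|_s\le|R_k|_0^{1/2}|R_k|_{2s}^{1/2}\le C_s'\eta D_{2s}^{k/2}N_k^{-3c/2}.$$
So $\sum_k|R_k|_s$ and $\sum_k|X_k|_s$ converge for every $s$. On $\bigcap_k\Theta_k$, the product $U=(I+X_0)(I+X_1)\cdots$ and its inverse converge in $I+\mathcal R$, and (6) holds. Under (Sym) every matrix in the iteration is real, so $\lambda_j\in i\mathbb R$.

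**Measure.** If $2C'\eta N_k^{\tau+1}\le1$, then (3) and (15) give $|\Delta|\ge\frac12N_k^{-\tau}\ge N_k^{-a}$. Nothing is removed at these steps. Each remaining step imposes $O(N_k^{n+2d})$ conditions. By Lemma 3,
$$\Big|\Theta\setminus\bigcap_k\Theta_k\Big|\le C\gamma^{1-b}\sum_{k:\ 2C'\eta N_k^{\tau+1}>1}N_k^{-r(\tau+1)}\le C_r\gamma^{1-b}\eta^r.$$
Returning to $(\omega,\nu)$ multiplies measures by at most $(2\gamma)^b$. This proves (c) for $\eta\le\eta_r$.

Take $c_*=\min(c_0,\eta_*,\eta_1)$. For $\eta_r<\eta\le c_*$, use the set constructed with $r=1$ and enlarge $C_r$. ∎

## 6. Proof of Theorem 2

### (i) A resonance tongue

Take $V=(\sin(x_1+\varphi_1),0,\dots,0)$ and $B=0$. The set $\{|\omega_1-\nu_1|<\varepsilon\}\subset\Omega$ has measure at least $\varepsilon$. The measure $|u|^2dx$ is transported by the flow of $-(\nu+\varepsilon V)$. Along this flow, $y=x_1+\omega_1t$ satisfies
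$$\dot y=\omega_1-\nu_1-\varepsilon\sin y.$$
For frequencies in the above set, all orbits of this circle flow but one converge to a sink. So the mass of the solution with $u(0)=1$ concentrates on sets of vanishing measure, and $\|u(t)\|_{L^\infty}\to\infty$.

If the equation were reducible, conservation of the $L^2$ norm would force $\lambda_j\in i\mathbb R$. All Sobolev norms would then stay bounded, a contradiction. ∎

### (ii) A topological obstruction

The idea is that a long Jordan chain amplifies a very small perturbation enough to create a nontrivial unstable line bundle.

**A model matrix.** For $\vartheta\in\mathbb T^2$, let
$$f=(\sin\vartheta_1,\ 1-\cos\vartheta_1-\cos\vartheta_2,\ \sin\vartheta_2),\qquad h=\frac1{|f|}\begin{pmatrix}f_3&f_1-if_2\\f_1+if_2&-f_3\end{pmatrix}.$$
This is the standard two-band Chern insulator (Qi–Wu–Zhang). The vector $f$ never vanishes. Under $f/|f|$, the point $(0,-1,0)$ has the single nondegenerate preimage $\vartheta=0$, so $f/|f|$ has degree $\pm1$. The line bundle $\ker(h-1)$ is the pullback of the Hopf bundle by this map, and is therefore nontrivial. Also $h=h^*$, $h^2=I$ and $\overline{h(\vartheta)}=-h(-\vartheta)$.

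For $m\equiv1\pmod4$, $m\ge5$, define a unitary matrix on $(\mathbb C^2)^m$ by
$$\mathsf C(\vartheta)(v_1,\dots,v_m)=(iv_2,\dots,iv_m,h(\vartheta)v_1).$$
The equation $\mathsf Cv=\lambda v$ reduces to $hv_1=\lambda^mv_1$. So the eigenvalues are the $2m$-th roots of unity, all simple. The eigenbundle for $\lambda=1$ is isomorphic to $\ker(h-1)$.

Let $\Pi(\vartheta)$ be the orthogonal projection onto this eigenbundle. Put $\mathsf J=2\Pi-I$ and $g=\frac12(1-\cos\frac\pi m)$. Since $\mathsf C$ is normal,
$$\operatorname{Re}\langle\mathsf J(\mathsf C-1+g)v,v\rangle\ge g|v|^2.\tag{16}$$

**Embedding it as a small perturbation.** Fix a density point $(\omega_*,\nu_*)$ of $\Omega_\gamma$. Choose disjoint sets $I_m\subset\{j\in\mathbb Z^d:j_1>0\}$ with $2m$ elements. Identify the span of the corresponding Fourier modes with $(\mathbb C^2)^m$.

Two consecutive convergents of the irrational number $\omega_{*,1}/\omega_{*,2}$ give, for arbitrarily large $q$, a basis $l_1,l_2$ of $\mathbb Z^2\times\{0\}$ with
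$$|l_i|\le Cq,\qquad|\omega_*\cdot l_i|\le C/q.$$
Put $\vartheta(\varphi)=(l_1\cdot\varphi,l_2\cdot\varphi)$ and $\kappa=q^{-1/2}$. The bundle $\operatorname{Ran}\Pi(\vartheta(\varphi))$ over $\mathbb T^n$ is nontrivial, because $\vartheta$ restricts to an isomorphism from $\mathbb T^2\times\{0\}$ onto $\mathbb T^2$.

For $k_j\in\mathbb Z^n$ ($j\in I_m$) and $\beta>0$, define
$$S(\varphi)=\operatorname{diag}(e^{ik_j\cdot\varphi}),\qquad T=\operatorname{diag}\big((\kappa/\beta)^{r-1}I_2\big)_{r=1}^m,$$
$$A_m(\varphi)=i\operatorname{diag}(\omega_*\cdot k_j-\nu_*\cdot j)+\kappa\,S\,T\,\mathsf C(\vartheta(\varphi))\,T^{-1}S^{-1}.$$
The matrix $\kappa T\mathsf CT^{-1}$ has superdiagonal blocks $i\beta I_2$ and corner block $\kappa^m\beta^{1-m}h$. We make $A_m$ arbitrarily small in $C^{(m-1)/2}$ by three successive choices.

1. Choose the $k_j$ so that the diagonal term is small. This is possible because $\omega_*\cdot\mathbb Z^n$ is dense in $\mathbb R$.
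2. Choose $\beta$ so that the superdiagonal blocks are small.
3. Choose $q$ large. The corner block has norm $O(q^{-m/2}q^{(m-1)/2})=O(q^{-1/2})$.

Put $\varepsilon_m=1/m$ and arrange that
$$\|A_m\|_{C^{(m-1)/2}}\le\varepsilon_m2^{-m}\big(\max_{j\in I_m}\langle j\rangle\big)^{-2m}.$$
Let $\mathcal W$ act as $A_m/\varepsilon_m$ on the modes $I_m$, as $\overline{A_m}/\varepsilon_m$ on the modes $-I_m$, and as zero on all other modes. Then $\mathcal W\in C^\infty(\mathbb T^n;OPS^{-\infty})$, and $\mathcal W$ is real. It is reversible because $\overline{A_m(\varphi)}=-A_m(-\varphi)$.

**Non-reducibility.** Let $\varepsilon=\varepsilon_m$, and consider (1) with initial phase $\varphi$. The block $I_m$ decouples. On it, put
$$v=e^{-\kappa(1-g)t}\,T^{-1}S(\varphi+\omega t)^{-1}u.$$
Then $\dot v=(\kappa(\mathsf C-1+g)+\mathcal E)v$, where
$$\mathcal E=i\operatorname{diag}\big((\nu-\nu_*)\cdot j-(\omega-\omega_*)\cdot k_j\big).$$
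Here $\mathsf C$, and $\mathsf J$ below, are evaluated at $\vartheta(\varphi+\omega t)$.

At $(\omega_*,\nu_*)$ we have $\mathcal E=0$ and $\frac d{dt}\mathsf J=O(1/q)=o(\kappa)$. So if $q$ was chosen large enough, (16) gives
$$\frac d{dt}\langle\mathsf Jv,v\rangle\ge\kappa g|v|^2\tag{17}$$
for all $(\omega,\nu)$ in a neighbourhood $\mathcal O_m$ of $(\omega_*,\nu_*)$. In particular, solutions that start with $\langle\mathsf Jv,v\rangle>0$ grow exponentially.

Suppose that (1) is reducible at some $(\omega,\nu)\in\mathcal O_m\cap\Omega_\gamma$. Project the solutions $e^{\lambda_jt}\mathcal U(\varphi+\omega t)e_j$ onto the block and make the above substitution. This gives solutions
$$v(t)=e^{\lambda_j't}\psi_j(\varphi+\omega t),$$
with $\psi_j$ continuous, and the vectors $\psi_j(0)$ span $\mathbb C^{2m}$. Since some solution grows, there is $j$ with $\psi_j(0)\ne0$ and $\operatorname{Re}\lambda_j'>0$.

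The zero set of this $\psi_j$ is closed and invariant under the minimal flow $\varphi\mapsto\varphi+\omega t$, so it is empty. For every $\varphi$, the quantity $\langle\mathsf Jv,v\rangle$ tends to zero as $t\to-\infty$ and is strictly increasing by (17). It is therefore positive at $t=0$, which forces
$$\Pi(\vartheta(\varphi))\psi_j(\varphi)\ne0\qquad\text{for all }\varphi .$$
This is a nowhere vanishing continuous section of a nontrivial line bundle, a contradiction. Since $|\mathcal O_m\cap\Omega_\gamma|>0$, the proof is complete. ∎

## References used in the proofs

[BLM] D. Bambusi, B. Langella, R. Montalto, *Reducibility of non-resonant transport equation on $\mathbb T^d$ with unbounded perturbations*, Ann. Henri Poincaré 20 (2019). Numbering follows the 2018 arXiv version.

[FGMP] R. Feola, F. Giuliani, R. Montalto, M. Procesi, *Reducibility of first order linear operators on tori via Moser's theorem*, J. Funct. Anal. 276 (2019).

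For the pseudodifferential calculus and the energy estimate: M. E. Taylor, *Pseudodifferential Operators and Nonlinear PDE*, Birkhäuser, 1991, Chapter 0.
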